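# Prosolvable Galois groups, finite local degrees and the Northcott property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checcoli and Fehm showed that every countable direct product of finite solvable groups is the Galois group of a totally real extension of $\mathbb Q$ with finite local degrees and divergent Bombieri–Zannier sum. We determine all prosolvable groups with this property. They are exactly the countably based ones in which the elements of finite order are dense. In particular, every such group is the Galois group of a field with the Northcott property.

## 1. Introduction

A field of algebraic numbers has the *Northcott property* (N) if it has only finitely many elements of Weil height below any given bound. For a Galois extension $L/\mathbb Q$, put
$$\mathfrak S(L)=\sum_p\frac{\log p}{e_p(p^{f_p}+1)}.$$
The sum runs over the primes at which $L$ has finite local degree, and $e_p,f_p$ are the ramification index and the inertia degree. Bombieri and Zannier [BZ] proved that $\mathfrak S(L)=\infty$ implies (N).

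### Previous results

Checcoli and Widmer [CW] realised every countable direct product of finite solvable groups by a field with (N). Checcoli and Fehm [CF, Theorem 1.2] realised the same groups by totally real fields with finite local degrees and $\mathfrak S(L)=\infty$. Both constructions rest on Shafarevich's theorem [Sh] for finite solvable groups.

Jenvrin [J] showed that a finite extension can destroy the divergence of $\mathfrak S$. He also asked whether some infinite Galois group forces divergence. He ruled this out for products of solvable or symmetric groups with infinitely many factors in certain special families.

Neukirch [N] realised over $\mathbb Q$ every countably based prosolvable group of finite *odd* exponent, with finitely many local conditions. Demeio [D] recently solved the Grunwald problem for *finite* solvable groups, up to the Brauer–Manin obstruction.

### New results

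**Theorem 1.** For a prosolvable group $G$ the following are equivalent.

- (a) $G$ is countably based, and its elements of finite order are dense.
- (b) $G$ is the Galois group of an extension of $\mathbb Q$ with finite local degree at every prime.
- (c) $G$ is the Galois group of a totally real, tamely ramified extension $L/\mathbb Q$ whose decomposition groups are all finite cyclic, and which satisfies $\mathfrak S(LF)=\infty$ for every finite Galois extension $F/\mathbb Q$.

In (c), the field $L$ has (N), and any given finite set of primes can be required to split completely in $L$.

In a direct product of finite groups, the elements of finite support are dense. So Theorem 1 contains the theorem of Checcoli and Fehm. The implication (b)⇒(a) shows that no further prosolvable group can be added.

**Theorem 2.** Every infinite prosolvable group satisfying (a) is also the Galois group of a totally real extension $L/\mathbb Q$ with finite local degrees and $\mathfrak S(L)<\infty$.

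This answers Jenvrin's question for all these groups, and in particular for all infinite countable products of finite solvable groups.

**Corollary 3.** Each of the following groups is the Galois group over $\mathbb Q$ of a totally real field with (N):

1. every countably based prosolvable group of finite exponent, odd or even;
2. every infinitely iterated wreath product of finite solvable groups;
3. the pro-$p$ completion of every finitely generated torsion group.

Moreover, for each prime $p$ there is an infinite pro-$p$ extension of $\mathbb Q$ with (N) all of whose proper Galois subextensions are finite.

*Proof.* These groups satisfy (a). In case 2, this holds because the group is an inverse limit of finite groups along split surjections. By Golod [Go], case 3 includes infinite groups for every $p$. Every infinite finitely generated pro-$p$ group has a just-infinite quotient, and (a) passes to quotients. ∎

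Bombieri and Zannier also asked whether *uniformly* bounded local degrees imply (N); see the claimed solution [X] and the later partial results [MTWY]. We neither use nor settle that statement.

### Method

We build $L$ one chief factor at a time. As in [CF], we fix the behaviour of more and more primes along the way. Following Scholz, Reichardt, Shafarevich and Neukirch, we keep all decomposition groups cyclic.

The difficulty lies in chief factors of even order. Shafarevich's shrinking procedure changes layers that were already built, so it does not directly produce an infinite tower. We instead attach to each layer an obstruction in degree three, and show that its vanishing can be passed on to the next layer.

The obstruction is a version of Kim's arithmetic Chern–Simons invariant [K], which was related to embedding problems in [CKKPY]. For finite groups, the idea of controlling a Brauer–Manin obstruction during the induction appears in [HW, D]. Our pigeonhole argument on auxiliary primes is in the tradition of [Sh, N].

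The proof uses standard Galois cohomology and class field theory, as in [NSW]. It does not use Shafarevich's theorem.

## 2. Preliminaries

Homomorphisms and cochains are continuous. Cochains are inhomogeneous and normalised, so they vanish when an argument is $1$. Modules are written additively, including groups of roots of unity. We identify $\mu_2$ with $\mathbb F_2$ and with $\frac12\mathbb Z/\mathbb Z$. The Cartier dual of a finite module $M$ is denoted $M'$.

### 2.1. Decomposition groups

Let $\Gamma=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Fix a decomposition group $\Gamma_v$ at each place $v$, and a set $\mathcal P_0$ of odd primes with $\sum_{q\in\mathcal P_0}(\log q)/q<\infty$, such that:

**(C)** For every finite Galois extension $F/\mathbb Q$ and every $g\in\mathrm{Gal}(F/\mathbb Q)$, there are infinitely many $q\in\mathcal P_0$ for which the Frobenius of $\Gamma_q$ in $F$ is exactly $g$.

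To arrange this, list the pairs $(F,g)$, each infinitely often. For the $k$-th pair, use Chebotarev's theorem to choose a new prime $q>2^k$ and a suitable place above it.

We shall need to prescribe local homomorphisms exactly, rather than up to conjugacy. Let $\Pi$ be the free profinite product of $\Gamma$ with the free profinite group on symbols $s_v$ converging to $1$. A homomorphism from $\Pi$ to a finite group consists of a homomorphism on $\Gamma$ together with images of the $s_v$, almost all trivial. Put
$$D_v=s_v\Gamma_vs_v^{-1}.$$

Conjugation identifies the cohomology of $D_v$ with that of $\Gamma_v$, compatibly with restriction from $\Pi$. We transport inertia groups and the invariant maps $\mathrm{inv}_v$ accordingly. For a discrete torsion $\Pi$-module $M$ we have:

**(F1)** Restriction $H^i(\Pi,M)\to H^i(\Gamma,M)$ is bijective for $i\ge2$.

**(F2)** A $1$-cocycle $x$ on $\Gamma$ extends to $\Pi$ with arbitrary values $x(s_v)$, almost all zero. By changing $x(s_v)$ we can change $x|_{D_v}$ by any coboundary, without affecting the other $D_u$.

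The first statement is the Mayer–Vietoris sequence for a free product. The second follows from the universal property and the identity
$$x(sgs^{-1})=s\,x(g)+(1-sgs^{-1})x(s).$$

A cochain on $D_v$ with values in an unramified module is *unramified* if it is inflated from the quotient $\widehat{\mathbb Z}$ of $D_v$ by inertia. A cochain on $\Pi$ is unramified at almost all $v$. An unramified cocycle of degree at least $2$ is the coboundary of an unramified cochain.

### 2.2. Duality

We use the following standard form of Poitou–Tate duality.

**(PT)** Let $M$ be a finite $\Gamma$-module. Let $\Sigma_0,\Sigma_1$ be disjoint finite sets of places whose union $\Sigma$ contains $\infty$, the primes dividing $|M|$, and the primes ramified in $M$. For $v\notin\Sigma_1$, let $\delta_v\in H^1(\Gamma_v,M)$ be classes, almost all unramified. Suppose that
$$\sum_{v\notin\Sigma_1}\mathrm{inv}_v(\xi\cup\delta_v)=0$$
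for every $\xi\in H^1(\Gamma,M')$ that is trivial on $\Sigma_1$ and unramified outside $\Sigma$. Then there is $x\in H^1(\Gamma,M)$ such that $x_v=\delta_v$ on $\Sigma_0$ and $x_v-\delta_v$ is unramified outside $\Sigma$.

**Lemma 4.** Let $M$ be a simple $\mathbb F_\ell[\Gamma]$-module on which $\Gamma$ acts through a finite solvable group. Then every class in $H^2(\Gamma,M)$ that is everywhere locally trivial is zero.

*Proof.* The image $J$ of $\Gamma$ in $\mathrm{Aut}(M')$ is solvable, and $M'$ is a faithful simple $J$-module. If $J\ne1$, a minimal normal subgroup of $J$ has no nonzero fixed vector. It is therefore a $p$-group with $p\neq\ell$. Hence $H^1(J,M')=0$.

By Chebotarev's theorem, every everywhere locally trivial class in $H^1(\Gamma,M')$ comes from $J$, and so vanishes. Poitou–Tate duality now gives the lemma. ∎

### 2.3. An invariant of 3-cocycles

Let $\mu=\mu_{2^\infty}$ and $\Delta=\mathbb Z_2^\times$. Extend the $2$-adic cyclotomic character to $\chi:\Pi\to\Delta$ by $\chi(s_v)=1$. By (F1) and Tate's theorem,
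$$H^3(\Pi,\mu)=H^3(\Gamma_\infty,\mu)=\mu/2\mu=0.$$

Let $w\in Z^3(\Pi,\mu)$. A family of *trivialisations* of $w$ consists of $2$-cochains $b_v$ on $D_v$, almost all unramified, with $db_v=w|_{D_v}$. Choose a cochain $t$ on $\Pi$ with $dt=w$, and define
$$\mathrm{Inv}(w;(b_v))=\sum_v\mathrm{inv}_v(t|_{D_v}-b_v)\in\mathbb Q/\mathbb Z.$$
The sum is finite. By the reciprocity law it is independent of $t$. It is additive in $(w,(b_v))$, and it vanishes on pairs of the form $(dk,(k|_{D_v}))$.

Whenever we leave $b_v$ unspecified, $v$ is an odd prime at which $w$ is unramified, and we use an unramified trivialisation. Its choice does not affect the invariant.

A group $H\times\Delta$ acts on $\mu$ through $\Delta$. If $r$ is a homomorphism from a subgroup of $\Pi$ to $H$, then $r^*$ denotes pullback along $(r,\chi)$.

If $H$ is finite, then $H^i(H\times\Delta,\mu)$ is a finite $\mathbb F_2$-vector space. Indeed, the central element $-1\in\Delta$ acts on $\mu$ as $-1$. So this cohomology group is killed by $2$, and is therefore a quotient of the finite group $H^i(H\times\Delta,\mu_2)$.

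### 2.4. Tame primes

Fix a prime $\ell$ and a primitive $\ell$-th root of unity $\zeta$. Let $n>2$ be a power of $\ell$, and let $q\equiv1\pmod n$ be prime. Then $D_q^{\rm ab}/n$ is free over $\mathbb Z/n$ on a Frobenius lift $\sigma_q$ and an inertia element $\tau_q$. We normalise $\tau_q$ so that it multiplies $q^{1/\ell}$ by $\zeta$.

Identify $\mathbb F_\ell$ with $\mu_\ell$ using $\zeta$. For characters $\epsilon,\epsilon':D_q\to\mathbb F_\ell$, the tame symbol formula reads
$$\mathrm{inv}_q(\epsilon\cup\epsilon')=\pm\tfrac1\ell\bigl(\epsilon(\sigma_q)\epsilon'(\tau_q)-\epsilon(\tau_q)\epsilon'(\sigma_q)\bigr),\tag{1}$$
with a sign independent of $q$.

**Lemma 5.** Let $C=\langle g\rangle$ be a finite cyclic $2$-group, and let $b$ be a $\mu$-valued $2$-cochain on $C\times\Delta$. For every prime $q$ congruent to $1$ modulo a sufficiently large power of $2$, and every homomorphism $r:D_q\to C$, the following hold.

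- (a) If $b|_C$ is a cocycle, then $r^*b$ is a coboundary.
- (b) Suppose that $C\neq1$ and that $d(b|_C)$ is inflated from a cocycle $c$ on $C/C^2$, with class $\varepsilon\in H^3(C/C^2,\mu)=\frac12\mathbb Z/\mathbb Z$. Suppose that $r(\tau_q)=g$. Define $r'$ by $r'(\tau_q)=g$ and $r'(\sigma_q)=g^2r(\sigma_q)$. Then $\mathrm{inv}_q(r'^*b-r^*b)=\varepsilon$.

*Proof.* For $q$ close enough to $1$, the cochain $r^*b$ is the pullback of $b|_C$. Also $D_q$ fixes the finitely many roots of unity that occur below. Part (a) therefore follows from $H^2(C,\mu)=0$.

Part (b) is trivial if $|C|=2$. Otherwise put $\kappa(g^j)=j\bmod2$ and $\nu(g^j)=\lfloor j/2\rfloor\bmod2$, so that $d\nu=\kappa\cup\kappa$. Write $c=\varepsilon\kappa^3+dk$ on $C/C^2$, viewing $\varepsilon$ in $\mathbb F_2$. Then $b|_C-k-\varepsilon\,\nu\cup\kappa$ is a cocycle on $C$, hence a coboundary.

Passing from $r$ to $r'$ leaves the pullbacks of $k$ and $\kappa$ unchanged. It adds the unramified quadratic character to the pullback of $\nu$. Now apply (1). ∎

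## 3. Stages, and the proofs of the theorems

Let $G$ be a prosolvable group satisfying (a). Call a homomorphism $r_v:D_v\to G$ *admissible* in either of the following cases:

- $v\in\{2,\infty\}$ and $r_v$ is trivial;
- $v$ is odd, $r_v$ is tame with finite cyclic image, and $r_v^*$ kills $H^2(G\times\Delta,\mu)$.

At an odd prime, every unramified homomorphism with finite image is admissible.

Let $N$ be an open normal subgroup of $G$. A *stage at level $N$* consists of:

- a homomorphism $\phi:\Pi\to G/N$ with $\phi(\Gamma)=G/N$;
- a finite set $S\supseteq\{2,\infty\}$ outside which $\phi$ is unramified;
- for each $v\in S$, an admissible lift $r_v:D_v\to G$ of $\phi|_{D_v}$.

One stage *extends* another if it lifts $\phi$, enlarges $S$, and retains the old $r_v$.

Put
$$V(N)=\ker\bigl(H^3(G/N\times\Delta,\mu)\to H^3(G\times\Delta,\mu)\bigr).$$
For a cocycle $c$ with class in $V(N)$, choose a cochain $b$ on $G\times\Delta$ with $db=c$. Define
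$$\mathrm{ob}(c)=\mathrm{Inv}\bigl(\phi^*c;(r_v^*b)_{v\in S}\bigr).$$

This is independent of $b$. Indeed, let $b_0$ be a $2$-cocycle on $G\times\Delta$. Admissibility and reciprocity give
$$\sum_{v\in S}\mathrm{inv}_v(r_v^*b_0)=\sum_{v=2,\infty}\mathrm{inv}_v((1,\chi)^*b_0)=0,\tag{2}$$
because $(1,\chi)^*b_0$ is a global cocycle that is unramified at all odd primes. Also $\mathrm{ob}$ vanishes on coboundaries. It is therefore a character of $V(N)$. We call the stage *unobstructed* if this character is zero.

We can add any prime $p\notin S$ to a stage. By density, the image of Frobenius under $\phi$ has a lift of finite order in $G$. Any such lift defines an unramified admissible $r_p$. Adding $p$ in this way does not change $\mathrm{ob}$.

**Proposition 6.** Let $N_1\subset N$ be open normal subgroups of $G$ such that $A=N/N_1$ is a minimal normal subgroup of $G/N_1$, of exponent $\ell$. Consider an unobstructed stage at level $N$ whose set $S$ contains $\ell$ and all $v$ with $\phi(s_v)\ne1$. Then it extends to an unobstructed stage at level $N_1$ in which all the added primes lie in $\mathcal P_0$.

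Sections 4–7 prove this proposition. Its hypothesis on $S$ can always be met by adding finitely many primes.

**Proof of Theorem 1.** Clearly (c) implies (b). Assume (b). Galois groups over $\mathbb Q$ are countably based. By Chebotarev's theorem, every element of a finite quotient of $G$ lifts to a decomposition group, and that group is finite. This proves (a).

Assume (a). Choose a chain $G=N_0\supseteq N_1\supseteq\cdots$ of open normal subgroups with trivial intersection, such that each successive quotient is trivial or a chief factor. Choose finite Galois extensions $F_0\subseteq F_1\subseteq\cdots$ of $\mathbb Q$ with union $\overline{\mathbb Q}$.

Start at level $G$, with $S$ consisting of $2$, $\infty$ and the prescribed primes, and with all $r_v$ trivial. This stage is unobstructed, since $V(G)=0$.

Suppose we have reached level $N_k$, and let $K_k$ be the corresponding number field.

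1. By Chebotarev's theorem, there is a finite set $U_k$ of primes outside $S$ that split completely in $K_kF_k$ and satisfy $\sum_{p\in U_k}(\log p)/(p+1)\ge k$. Add these primes, with trivial $r_p$.
2. Add all remaining primes $p\le k$, and the primes required by Proposition 6.
3. Pass to level $N_{k+1}$ by Proposition 6, unless $N_{k+1}=N_k$.

In the limit we obtain $\phi_\infty:\Pi\to G$ with $\phi_\infty(\Gamma)=G$ and $\phi_\infty|_{D_v}=r_v$ for every $v$. The corresponding field $L$ is totally real and tame, with finite cyclic decomposition groups. If $F\subseteq F_k$, then the primes of $U_k$ split completely in $LF$, so $\mathfrak S(LF)\ge k$. This proves (c). ∎

**Proof of Theorem 2.** Start with $S=\{2,\infty\}$ and omit step 1. In step 2, always choose a *nontrivial* lift of finite order. This is possible because an infinite profinite group has no isolated points. Every odd prime outside $\mathcal P_0$ then has $f_p\ge2$. Hence
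$$\mathfrak S(L)\le\frac{\log2}{3}+\sum_{q\in\mathcal P_0}\frac{\log q}{q}+\sum_p\frac{\log p}{p^2}<\infty.\qquad∎$$

## 4. Setting up the inductive step

We use the notation of Proposition 6. For each $a\in A$, fix a lift $\tilde a\in N$ of finite $\ell$-power order, namely the $\ell$-part of a lift of finite order.

### 4.1. Cocycle representatives when $\ell=2$

In this subsection $\ell=2$. Let $V_0$ be the kernel of the restriction map $V(N_1)\to H^3(A,\mu)$. For a power $m\ge2$ of $2$, put
$$E_m=G/N_1\times(\mathbb Z/m)^\times,\qquad Q_m=E_m/A.$$

**Lemma 7.** There are $m$, a finite $Q_m$-module $Y$ killed by $m$, and $z\in Z^2(E_m,Y)$ with the following properties.

- (a) Every class in $V_0$ is represented by $\gamma\cup z$ for some $\gamma\in Z^1(Q_m,Y')$.
- (b) The commutator pairing $[a,a']=z(a,a')-z(a',a)$ induces an injection $\bigwedge^2A\to Y$.

*Proof.* As $V_0$ is finite, we can choose $m$ so that each of its classes comes from a cocycle $c\in Z^3(E_m,\mu_m)$ that is trivial in $H^3(A,\mu_m)$.

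Let $J=\mathrm{Map}(Q_m,\mu_m)$, with action $(gf)(h)=g\,f(g^{-1}h)$. Let $\mathrm{ev}\in J'$ be evaluation at $1$. By Shapiro's lemma, restriction followed by $\mathrm{ev}$ is an isomorphism $H^i(E_m,J)\to H^i(A,\mu_m)$.

Embed $\mu_m$ in $J$ as the constant functions. Then $c=d\hat z$ for some $J$-valued cochain $\hat z$. Its reduction $z_c$ is a cocycle with values in $J/\mu_m$. The cocycle $d(\mathrm{ev})$ has values in $(J/\mu_m)'$, and
$$d(\mathrm{ev}\cup\hat z)=d(\mathrm{ev})\cup z_c+c.$$
Thus $c$ is cohomologous to $-d(\mathrm{ev})\cup z_c$.

Next, every alternating form $A\times A\to\mu_2$ is the commutator pairing of a bilinear $2$-cocycle on $A$. By Shapiro's lemma, it is therefore obtained by applying $\mathrm{ev}$ to the commutator pairing of a cocycle in $Z^2(E_m,J)$.

Let $(Y,z)$ be the direct sum of these finitely many cocycles and the cocycles $z_c$. ∎

The pairing $[\ ,\ ]$ is $Q_m$-equivariant, since it is the commutator in the group extension defined by $z$. We write $[A,A]\subseteq Y$ for the image of $\bigwedge^2A$.

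For each class in $V(N_1)$, fix a representative $c$ and a cochain $b$ on $G\times\Delta$ with $db=c$. For classes in $V_0$, choose $c$ as in Lemma 7(a).

### 4.2. Weak lifts

Now let $\ell$ be arbitrary. Choose a power $n>2$ of $\ell$ that is divisible by the orders of all the $\tilde a$. If $\ell=2$, require also that $2m\mid n$, and that $n$ be large enough for Lemma 5 to apply, for each $a$, to

- the restrictions to $\langle\tilde a\rangle\times\Delta$ of the cochains $b$ just fixed, and
- a set of representatives of the finite group $H^2(\langle\tilde a\rangle\times\Delta,\mu)$.

Let $K$ be the fixed field of $\ker(\phi|_\Gamma)$. Put $\Omega=K(\mu_n)$ and $Q=\mathrm{Gal}(\Omega/\mathbb Q)$. Extend $\Gamma\to Q$ to a homomorphism $\Pi\to Q$ lifting $\phi$, with $s_v\mapsto1$ for $v\notin S$. We regard $Q$-modules as $\Pi$-modules, and omit inflation from the notation.

Both $2$ and $\infty$ split completely in $K$. This has the following consequences.

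- If $\ell=2$, then $Q=Q_n$, and we take the map $\Pi\to Q$ to be $(\phi,\chi\bmod n)$. We write $E=E_n$.
- If $\ell$ is odd, then complex conjugation $\iota$ is central in $Q$. It acts as $1$ on $A$ and as $-1$ on $A'$.

Let $\mathcal P$ be the set of primes in $\mathcal P_0\setminus S$ that split completely in $\Omega$. For $q\in\mathcal P$, the group $D_q$ maps trivially to $Q$. Moreover,
$$r^*H^2(\langle\tilde a\rangle\times\Delta,\mu)=0\quad\text{for every }r:D_q\to\langle\tilde a\rangle.\tag{3}$$
For $\ell=2$ this is Lemma 5(a). For odd $\ell$, these classes come from $\Delta$, so their pullbacks are unramified. In particular, every such $r$ is admissible.

A *weak lift* is a homomorphism $\psi:\Pi\to G/N_1$ that lifts $\phi$, equals $r_v\bmod N_1$ on $D_v$ for $v\in S$, and is unramified outside $S\cup\mathcal P$.

For a finite $Q$-module $M$, let $X(M)$ be the group of cocycles in $Z^1(\Pi,M)$ that vanish on $D_v$ for $v\in S$ and are unramified outside $S\cup\mathcal P$. If $x\in X(A)$ and $\psi$ is a weak lift, then so is $x\psi:g\mapsto x(g)\psi(g)$.

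**Lemma 8.** A weak lift exists.

*Proof.* Choose a set-theoretic section $j$ of $G/N_1\to G/N$ with $j(1)=1$, and write $g=u(g)j(\bar g)$. Then $e=du$ is inflated from $Z^2(G/N,A)$. Lifts of $\phi$ correspond to $1$-cochains $x_0$ on $\Pi$ with $dx_0=\phi^*e$.

This equation has local solutions $u_v$. Take $u_v=r_v^*u$ for $v\in S$, and an unramified solution elsewhere. Lemma 4 and (F1) then give a global solution $x_0$. Put $\delta_v=x_0|_{D_v}-u_v$.

For every $\xi\in Z^1(Q,A')$ we have
$$\sum_v\mathrm{inv}_v(\xi\cup\delta_v)=0.$$
For odd $\ell$, this holds because the action of $\iota$ forces $H^1(Q,A')=0$. For $\ell=2$, we have $\xi\cup e=-d(\xi\cup u)$ on $G\times\Delta$, and the sum equals $-\mathrm{ob}(\xi\cup e)=0$.

Only finitely many classes in $H^1(\Gamma,A')$ are unramified outside $S$. By (C), there is a finite set $T\subset\mathcal P$ such that those among them that vanish at $T$ come from $Q$.

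Apply (PT) with $\Sigma_0=S$ and $\Sigma_1=T$, and then (F2). We obtain a cocycle $x$ that equals $\delta_v$ on $D_v$ for $v\in S$, with $x-\delta_v$ unramified outside $S\cup T$. The cochain $x_0-x$ defines a weak lift. ∎

## 5. The obstruction of a weak lift

Throughout this section $\ell=2$. Define the finite groups
$$\mathcal C=\{\gamma\in Z^1(Q,Y'):\text{the class of }\gamma\cup z\text{ lies in }V(N_1)\},$$
$$\mathcal C_0=\{\gamma\in\mathcal C:\gamma(g)\text{ kills }[A,A]\text{ for all }g\in Q\}.$$

Let $\gamma\in\mathcal C$, and choose $b$ on $G\times\Delta$ with $db=\gamma\cup z$. For a weak lift $\psi$, let $\Phi_\gamma(\psi)$ be the invariant of $\psi^*(\gamma\cup z)$ with the trivialisations
$$r_v^*b\quad(v\in S),\qquad 0\quad(v\in\mathcal P).$$
The zero cochain is a trivialisation at $q\in\mathcal P$ because $\gamma$ vanishes on $D_q$. By (2), $\Phi_\gamma$ is independent of $b$. It is additive in $\gamma$.

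Suppose a $3$-cocycle $w$ vanishes on $D_v$ for all $v\in S\cup\mathcal P$ and is unramified elsewhere. We write $\langle w\rangle$ for its invariant with zero trivialisations on $S\cup\mathcal P$. If $w=dt$ with $t$ unramified outside $S\cup\mathcal P$, then
$$\langle w\rangle=\sum_{v\in S\cup\mathcal P}\mathrm{inv}_v(t|_{D_v}).\tag{4}$$

**Lemma 9.** Let $\psi$ be a weak lift.

(a) For $\beta\in Y'$, we have $d\beta\in\mathcal C$ and
$$\Phi_{d\beta}(\psi)=\sum_{q\in\mathcal P}\beta([\psi(\tau_q),\psi(\sigma_q)]).$$

(b) For $\gamma\in\mathcal C$ and $x_1,x_2\in X(A)$,
$$\Phi_\gamma((x_1+x_2)\psi)-\Phi_\gamma(x_1\psi)-\Phi_\gamma(x_2\psi)+\Phi_\gamma(\psi)=\langle\gamma\cup[x_1\cup x_2]\rangle.$$
Here $[x_1\cup x_2]$ is the cup product formed with the commutator pairing.

*Proof.* (a) Take $b=\beta\cup z$ and $t=\psi^*b$. Only the terms $\mathrm{inv}_q\,\psi^*(\beta\circ z)$ with $q\in\mathcal P$ remain.

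Choose a bilinear form $\beta_1:A\times A\to\mu_2$ with the same commutator pairing as $\beta\circ z$. On $A$, their difference is a symmetric cocycle. Its class in $\mathrm{Ext}(A,\mu_m)$ dies in $\mathrm{Ext}(A,\mu_{2m})$. Since $q\equiv1\pmod{2m}$, we may replace $\beta\circ z$ by $\beta_1$. Now apply (1).

(b) Let $W=(A\times A)\rtimes E$, with coordinate cocycles $\theta_1,\theta_2:W\to A$. For $J\subseteq\{1,2\}$, let $p_J:W\to E$ be the homomorphism
$$(a_1,a_2,g)\mapsto\Bigl(\sum_{j\in J}a_j\Bigr)g.$$
Consider the $2$-cocycle
$$w=p_{\{1,2\}}^*z-p_{\{1\}}^*z-p_{\{2\}}^*z+p_\emptyset^*z-[\theta_1\cup\theta_2].$$

It vanishes on both subgroups $A\rtimes E$. So, in the extension of $W$ defined by $w$, the zero section is a homomorphism on each of these subgroups. The resulting lifts of the two copies of $A$ commute, because
$$z(a_1,a_2)-z(a_2,a_1)-[a_1,a_2]=0.$$
The two sections therefore combine to a splitting over $W$. Hence $w=dk$ for a cochain $k$ with $k|_E=0$.

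Pull back along $(x_1,x_2,\psi):\Pi\to W$. The trivialisations at $S$ cancel in the alternating sum in (b). Thus the difference between the two sides of (b) is $\langle\gamma\cup w\rangle$. Now $\gamma\cup w=-d(\gamma\cup k)$, and $\gamma\cup k$ vanishes on $D_v$ for all $v\in S\cup\mathcal P$. The difference is zero by (4). ∎

**Lemma 10.** For each $\gamma\in\mathcal C_0$ there is $\eta\in Z^2(Q,A')$ such that
$$\Phi_\gamma(x\psi)-\Phi_\gamma(\psi)=\langle\eta\cup x\rangle$$
for all weak lifts $\psi$ and all $x\in X(A)$. If $\eta$ is a coboundary on $Q$, then $\Phi_\gamma$ is identically zero.

*Proof.* Let $\tilde E$ be the extension of $E$ by $\bar Y=Y/[A,A]$ defined by $z$. The preimage $\tilde A$ of $A$ is abelian and killed by $2m$. Thus $\tilde E$ is an extension of $Q$ by the $Q$-module $\tilde A$.

As in Lemma 8, a section $Q\to\tilde E$ gives a cochain $\tilde u:\tilde E\to\tilde A$ with $d\tilde u=\tilde e\in Z^2(Q,\tilde A)$. Compose $\tilde u$ with the section $E\to\tilde E$ whose factor set is $z$. This gives $\hat u:E\to\tilde A$ with
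$$d\hat u=z+\tilde e.$$
Its reduction $u:E\to A$ satisfies $u(ag)=a+u(g)$ for $a\in A$.

The cocycle $\gamma$ takes values in $\bar Y'$. Lift it to a $1$-cochain $\tilde\gamma$ on $Q$ with values in $\tilde A'$, and put $\eta=d\tilde\gamma\in Z^2(Q,A')$. Then
$$c':=\gamma\cup z+d(\tilde\gamma\cup\hat u)=\eta\cup u-\tilde\gamma\cup\tilde e.$$

The cochain $\tilde\gamma\cup\hat u$ vanishes on $A$. So $\Phi_\gamma$ can be computed from $c'$ and $b+\tilde\gamma\cup\hat u$, still with zero trivialisations on $\mathcal P$. Since $(x\psi)^*c'-\psi^*c'=\eta\cup x$, the formula follows.

If $\eta$ is a coboundary, we can choose $\tilde\gamma$ to be a cocycle. Then $c'$ is inflated from $Q$, and its class lies in $V(N)$. Hence $\Phi_\gamma(\psi)=\mathrm{ob}(c')=0$. ∎

**Lemma 11.** Let $\eta\in Z^2(Q,A')$. If $\langle\eta\cup x\rangle=0$ for all $x\in X(A)$, then $\eta$ is a coboundary on $Q$.

*Proof.* We first show that $\eta$ is locally trivial. This is automatic outside $S$.

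Let $v\in S$, $s=s_v$ and $a\in A^{D_v}$. Let $x$ be the cocycle with $x(s)=a$ that vanishes on $\Gamma$ and on all other $s_u$. It vanishes on every $D_u$, so $x\in X(A)$. Put $w=\eta\cup x$, and choose $t$ with $dt=w$.

Subtract from $t$ its pullback under the retraction of $\Pi$ that kills $s$. We may then assume that $t$ vanishes on $\Gamma$ and on $D_u$ for all $u\neq v$. Consequently $\langle w\rangle=\mathrm{inv}_v(t|_{D_v})$.

For $g\in\Gamma_v$, write $g'=sgs^{-1}$ and $k(g')=t(g',s)-t(s,g)$. Expanding $dt=w$ gives, for $g,h\in\Gamma_v$,
$$w(s,g,h)-w(g',s,h)+w(g',h',s)=s\,t(g,h)-t(g',h')+dk(g',h').$$
The left side equals $(\eta\cup a)(g',h')$, and $t(g,h)=0$. Hence
$$\mathrm{inv}_v(\eta\cup a)=-\langle w\rangle=0.$$
By local duality, $\eta$ is trivial at $v$.

Lemma 4 and (F1) now give a $1$-cochain $y$ on $\Pi$ with $dy=\eta$. For $v\notin S$, choose an unramified cochain $y_v$ with $dy_v=\eta|_{D_v}$, taking $y_v=0$ for $v\in\mathcal P$. Put $\delta_v=y|_{D_v}-y_v$. For every $x\in X(A)$,
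$$0=\langle\eta\cup x\rangle=\sum_{v\notin S}\mathrm{inv}_v(\delta_v\cup x).$$

For each finite $T\subset\mathcal P$, apply (PT) to $A'$ with $\Sigma_0=T$ and $\Sigma_1=S$. Its hypothesis holds because, by (F2), the test classes are represented in $X(A)$. We obtain $\xi_T\in H^1(\Gamma,A')$ that equals $\delta_v$ on $T$, with $\xi_T-\delta_v$ unramified for all $v\notin S$.

The classes $\xi_T$ lie in a single coset of the finite group of classes unramified outside $S$. So one class $\xi$ works for every $T$. Subtracting a representative of $\xi$ from $y$, we may assume that $y$ vanishes on $D_q$, and hence on $\Gamma_q$, for all $q\in\mathcal P$.

The restriction of $y$ to $\mathrm{Gal}(\overline{\mathbb Q}/\Omega)$ is a homomorphism, and it is zero by (C). The equation $dy=\eta$ now shows that $y|_\Gamma$ factors through $Q$. ∎

**Corollary 12.** There is a weak lift $\psi_0$ with the following property. If $x$ is any sum of cocycles of the form $ya$, where $y\in X(\mathbb F_2[Q])$ and $a\in A$, then $\Phi_\gamma(x\psi_0)=0$ for all $\gamma\in\mathcal C_0$.

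*Proof.* Fix a weak lift $\psi$. By Lemma 10, the rule
$$x\longmapsto\bigl(\gamma\mapsto\Phi_\gamma(x\psi)-\Phi_\gamma(\psi)\bigr)$$
defines a homomorphism $X(A)\to\mathrm{Hom}(\mathcal C_0,\mathbb Q/\mathbb Z)$. If $\gamma$ annihilates its image, then $\Phi_\gamma(\psi)=0$ by Lemmas 11 and 10. By duality of finite abelian groups, some twist $\psi_0$ of $\psi$ satisfies $\Phi_\gamma(\psi_0)=0$ for all $\gamma\in\mathcal C_0$.

It remains to show that $\langle\eta\cup ya\rangle=0$. The dual of the map $\lambda\mapsto\lambda a$ sends $\eta$ to a cocycle with values in the coinduced module $\mathbb F_2[Q]'$. This cocycle equals $d\xi$ for a $1$-cochain $\xi$ on $Q$. Apply (4) with $t=\xi\cup y$, which vanishes on $D_v$ for all $v\in S\cup\mathcal P$. ∎

## 6. Auxiliary primes

Again let $\ell$ be arbitrary, and put $R=\mathbb F_\ell[Q]$. Let $\omega:Q\to\mathbb F_\ell^\times$ be the cyclotomic character. Define a linear involution of $R$ by $g^*=\omega(g)g^{-1}$.

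An *auxiliary pair* $(q,y)$ consists of a prime $q\in\mathcal P$ and a cocycle $y\in X(R)$ that is unramified outside $q$ and satisfies $y(\tau_q)=1$.

A *prescription* consists of a finite set $T\subset\mathcal P$ and elements $\lambda_p\in R$ for $p\in T$. The pair $(q,y)$ *satisfies* it if $q\notin T$ and $y(\sigma_p)=\lambda_p$ for all $p\in T$.

**Lemma 13.**

(a) Every prescription is satisfied by some auxiliary pair.

(b) Let $(q_1,y_1)$ and $(q_2,y_2)$ be auxiliary pairs with $q_1\ne q_2$. Write $y_2(\sigma_{q_1})=\lambda=\sum_g\lambda(g)g$. Then $y_1(\sigma_{q_2})=\lambda^*$.

(c) In the situation of (b), let $\ell=2$, $\gamma\in\mathcal C$ and $a_1,a_2\in A$. Then
$$\langle\gamma\cup[y_1a_1\cup y_2a_2]\rangle=\sum_{g\in Q}\lambda(g)\,\gamma(g)([a_1,ga_2]).$$

*Proof.* (a) Shapiro's lemma and Kummer theory give $H^1(\Gamma,R)=\Omega^\times/\Omega^{\times\ell}$. For $p\in\mathcal P$, the $|Q|$ coordinates of a class restricted to $\Gamma_p$ correspond to its Kummer characters at the $|Q|$ primes of $\Omega$ above $p$.

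By (F2), it therefore suffices to find $\pi\in\Omega^\times$ such that:

- $\pi$ is a local $\ell$-th power at all places above $S$;
- at the primes above $T$, it is a unit with prescribed classes modulo $\ell$-th powers;
- $(\pi)$ is the prime of $\Omega$ under the chosen place above some $q\in\mathcal P\setminus T$.

By approximation, choose $\pi_0$ satisfying the first two conditions and prime to the finite places above $S\cup T$. Consider the ray class field of $\Omega$ whose modulus is a high power of the product of the primes in $S\cup T$. It is Galois over $\mathbb Q$. Applying (C) to the Artin symbol of $(\pi_0)$ gives the required $q$ and $\pi$.

(b) Use the equivariant pairing $R\times R\to\mu_\ell$ that sends $(g,g)$ to $g\zeta$, and $(g,h)$ to $0$ for $g\ne h$. The class $y_1\cup(y_2g)$ is locally trivial outside $q_1$ and $q_2$. By (1) and reciprocity, $\omega(g)$ times the coefficient of $g$ in $y_1(\sigma_{q_2})$ equals $\lambda(g^{-1})$. This is the assertion.

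(c) Define $\kappa\in(R\otimes R)'$ by
$$\kappa(g\otimes h)=\gamma(h)([ga_1,ha_2]).$$
The cocycle identity $k\gamma(k^{-1}h)=\gamma(h)-\gamma(k)$ gives
$$(k\kappa-\kappa)(g\otimes h)=-\gamma(k)([ga_1,ha_2]).$$
All these values lie in $\mu_2$, so signs are irrelevant. We can therefore apply (4) with $t=\kappa\cup y_1\cup y_2$.

By (1), the contribution of $q_1$ is $\kappa(1\otimes\lambda)$. The contribution of $q_2$ is $\kappa(\lambda^*\otimes1)$, which is zero because $\gamma(1)=0$. All other contributions vanish. ∎

**Lemma 14.** Colour the auxiliary pairs with finitely many colours. Every prescription has an extension $P$, and an associated colour, such that every extension of $P$ is satisfied by a pair of that colour.

*Proof.* Otherwise we could extend the given prescription successively so as to exclude each colour in turn. The final prescription would be satisfied by no pair, contrary to Lemma 13(a). ∎

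**Proposition 15.** There are a weak lift $\psi$ and a finite set $T\subset\mathcal P$, with $\psi$ unramified outside $S\cup T$, such that:

- (i) $\psi(\sigma_q)\in\langle\psi(\tau_q)\rangle$ for all $q\in T$;
- (ii) every $a\in A$ equals $\psi(\tau_q)$ for some $q\in T$;
- (iii) if $\ell=2$, then $\Phi_\gamma(\psi)=0$ for all $\gamma\in\mathcal C$.

*Proof.* Let $\psi_0$ be a weak lift, chosen as in Corollary 12 if $\ell=2$. Let $T_0$ be the set of primes in $\mathcal P$ at which it ramifies. Let $a_1,\dots,a_s$ be a list of all elements of $A$, followed by the same list again.

*Step 1: a family of weak lifts.* For each $p\in T_0$, choose $\nu_{pj}\in R$ with
$$\psi_0(\sigma_p)+\sum_j\nu_{pj}a_j=0.$$

Colour an auxiliary pair $(q,y)$ by the values $\psi_0(\sigma_q)\in A$ and $y(\sigma_q)\in R$. If $\ell=2$, include in the colour the characters $\gamma\mapsto\Phi_\gamma((ya)\psi_0)$ of $\mathcal C$, for all $a\in A$. There are finitely many colours.

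For each $j$, apply Lemma 14 to the prescription $(\nu_{pj})_{p\in T_0}$. This gives a prescription $P_j$ and a colour. Extend the $P_j$ so that they all have the same underlying set of primes.

Now let $\lambda=(\lambda_{ij})_{i<j}$ be *any* family of elements of $R$, and put $\lambda_{ji}=\lambda_{ij}^*$. Successively for $j=1,\dots,s$, choose a pair $(q_j,y_j)$ of the $j$-th colour that satisfies $P_j$ extended by the conditions
$$y_j(\sigma_{q_i})=\lambda_{ij}\qquad(i<j).$$
The $q_j$ are distinct and lie outside $T_0$. By Lemma 13(b), the displayed equality holds for all $i\ne j$.

Put
$$\psi=\Bigl(\sum_jy_ja_j\Bigr)\psi_0,\qquad T=T_0\cup\{q_1,\dots,q_s\}.$$
Then $\psi(\sigma_p)=0$ for $p\in T_0$, and
$$\psi(\tau_{q_i})=a_i,\qquad\psi(\sigma_{q_i})=h_i+\sum_{j\ne i}\lambda_{ij}a_j.\tag{5}$$
The elements $h_i\in A$ depend only on the colours, and so are independent of $\lambda$. Condition (ii) holds. It remains to choose $\lambda$.

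*Step 2: odd $\ell$.* Every element of $A$ occurs twice in the list. So there are $k_{ij}\in\mathbb F_\ell$, for $i\neq j$, with $h_i+\sum_{j\ne i}k_{ij}a_j=0$ for all $i$. Put
$$\lambda_{ij}=k_{ij}\frac{1+\iota}{2}+k_{ji}\frac{1-\iota}{2}.$$
Since $\iota^*=-\iota$, we have $\lambda_{ij}^*=\lambda_{ji}$. Since $\iota$ acts trivially on $A$, formula (5) gives $\psi(\sigma_{q_i})=0$. This proves (i).

*Step 3: $\ell=2$.* Lemmas 9(b) and 13(c) give
$$\Phi_\gamma(\psi)=h(\gamma)+\sum_{i<j}\sum_{g\in Q}\lambda_{ij}(g)\,\gamma(g)([a_i,ga_j]),\tag{6}$$
where
$$h(\gamma)=\Phi_\gamma(\psi_0)+\sum_j\bigl(\Phi_\gamma((y_ja_j)\psi_0)-\Phi_\gamma(\psi_0)\bigr)$$
is again independent of $\lambda$. By (5) and (6),
$$\lambda\longmapsto\Bigl(\gamma\mapsto\Phi_\gamma(\psi),\ (\psi(\sigma_{q_i}))_i\Bigr)\in\mathrm{Hom}(\mathcal C,\mathbb Q/\mathbb Z)\times\prod_iA/\langle a_i\rangle$$
is a well-defined affine map of finite abelian groups. We must show that it takes the value $0$. By duality, it suffices to show that every character that kills its linear part also kills its values.

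Such a character consists of an element $\gamma\in\mathcal C$ and linear forms $\alpha_i:A\to\mu_2$ with $\alpha_i(a_i)=0$, subject to
$$\gamma(g)([a_i,ga_j])+\alpha_i(ga_j)+\alpha_j(g^{-1}a_i)=0\qquad(i<j,\ g\in Q).\tag{7}$$

Taking $g=1$ gives $\alpha_i(a_j)=\alpha_j(a_i)$ for all $i,j$. It follows that $\alpha_i$ depends only on $a_i$, and that $(a_i,a)\mapsto\alpha_i(a)$ is an alternating bilinear form on $A$. By Lemma 7(b), there is $\beta\in Y'$ with
$$\alpha_i(a)=\beta([a_i,a]).$$

Equation (7) now says that $(\gamma+d\beta)(g)$ kills $[a_i,ga_j]$ whenever $i<j$. Every ordered pair of elements of $A$ occurs as $(a_i,a_j)$ with $i<j$. Hence $\gamma+d\beta\in\mathcal C_0$.

By Lemma 9(a) and Corollary 12, the value of our character is
$$\Phi_\gamma(\psi)+\sum_i\beta([a_i,\psi(\sigma_{q_i})])=\Phi_{\gamma+d\beta}(\psi)=0.$$
The primes $p\in T_0$ contribute nothing in Lemma 9(a), because $\psi(\sigma_p)=0$. So some $\lambda$ gives both (i) and (iii). ∎

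## 7. Proof of Proposition 6

Take $\psi$ and $T$ from Proposition 15. For $q\in T$, write $\psi(\tau_q)=a$ and $\psi(\sigma_q)=ka$ with $k\in\mathbb Z$. Define $r_q:D_q\to\langle\tilde a\rangle$ by
$$r_q(\tau_q)=\tilde a,\qquad r_q(\sigma_q)=\tilde a^{\,k}.$$
This lifts $\psi|_{D_q}$, and it is admissible by (3).

For $q\in T$ we have $\psi(s_q)\in A$, so $\psi(\Gamma_q)=\psi(D_q)$. By (ii), $\psi(\Gamma)$ contains $A$, and hence equals $G/N_1$. We have therefore constructed a stage at level $N_1$, with set of places $S\cup T$. Let $\mathrm{ob}_1$ be its obstruction.

**Odd $\ell$.** Since $A$ has odd order, inflation identifies $V(N)$ with $V(N_1)$. Let $c$ represent a class in $V(N)$, and let $db=c$ on $G\times\Delta$.

On $\langle\tilde a\rangle\times\Delta$, the cocycle $c$ is inflated from $\Delta$. So $b$ differs there from the inflation of $b|_\Delta$ by a cocycle. By (3), for $q\in T$ the trivialisation $r_q^*b$ differs from an unramified trivialisation by a coboundary. Therefore $\mathrm{ob}_1(c)=\mathrm{ob}(c)=0$.

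**The case $\ell=2$.** We use the representatives $(c,b)$ fixed in Section 4.1.

First consider a class in $V_0$. Its representative $c=\gamma\cup z$ vanishes on $A$, so $b$ restricts to a cocycle on each $\langle\tilde a\rangle$. By Lemma 5(a), $r_q^*b$ is a coboundary for every $q\in T$. Hence
$$\mathrm{ob}_1(c)=\Phi_\gamma(\psi)=0.$$
Thus $\mathrm{ob}_1$ is a character of $V(N_1)/V_0$. This quotient embeds in $H^3(A,\mu)$.

For $0\ne a\in A$, let
$$\varepsilon_a:H^3(A,\mu)\to H^3(\langle a\rangle,\mu)=\tfrac12\mathbb Z/\mathbb Z$$
be restriction. We claim that the maps $\varepsilon_a$ are jointly injective.

By the Künneth formula, $H^3(A,\mu)$ is killed by $2$. It is therefore a quotient of $H^3(A,\mathbb F_2)$, which is the space of cubic forms in coordinates $x_i$ on $A$. On cubic forms, $\varepsilon_a$ is evaluation at $a$. A cubic form that vanishes at all points of $A$ is a sum of terms $x_i^2x_j+x_ix_j^2$. Such a term is the Bockstein of $x_ix_j$, so it vanishes in $H^3(A,\mu_4)$. This proves the claim.

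Consequently there is a subset $B\subseteq A\setminus\{0\}$ with
$$\mathrm{ob}_1(c)=\sum_{a\in B}\varepsilon_a(c|_A)\qquad\text{for all }c\in V(N_1).$$

For each $a\in B$, use (ii) to choose $q\in T$ with $\psi(\tau_q)=a$, and multiply $r_q(\sigma_q)$ by $\tilde a^2$. The modified $r_q$ is still an admissible lift of $\psi|_{D_q}$. By Lemma 5(b), this modification changes $\mathrm{ob}_1$ by $\varepsilon_a$. After all these modifications, the stage is unobstructed.

This proves Proposition 6, and with it Theorems 1 and 2. ∎
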